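\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ot}{\widetilde{\mathcal{O}}}
\newcommand{\NL}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\uapp}{u_{\mathrm{app}}}
\newcommand{\uG}{u_{\mathrm{G}}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\erf}{erf}

\title{A short proof of the precise asymptotics for Fisher-KPP fronts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Graham proved that solutions of the Fisher-KPP equation with step-like data have the form
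$\phi(x)+\psi(x)/t+\Oh(t^{\gamma-3/2})$ in the frame moving with
$2t-\frac32\log t+\alpha_0-3\sqrt{\pi/t}+\frac98(5-6\log2)(\log t)/t+\alpha_1/t$.
We give a short, self-contained proof of his theorem.
A barrier and an odd reflection together improve decay estimates by a factor $t^{-1/2}$, and five applications of this step lead from the trivial heat-equation bound to the result.
The universal coefficients are read off from the Gamma function.
The proof uses no earlier result on the front position, and it replaces the loss $t^\gamma$ by a power of $\log t$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

This paper concerns the large-time behavior of the solution to
\begin{equation}
  \label{eq:FKPP}
  u_t=u_{xx}+u-u^2\quad\text{on }(0,\infty)\times\R,\qquad u(0,\cdot)=u_0 .
\end{equation}
We assume throughout that $0\le u_0\le1$ and that $u_0$ agrees with $\one_{x<0}$ outside a bounded set.
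Then $0<u<1$ at positive times.

The equation goes back to Fisher \cite{Fisher} and to Kolmogorov, Petrovsky, and Piskunov \cite{KPP}.
Its slowest traveling front has speed $2$, and the profile solves
\[
  \phi''+2\phi'+\phi-\phi^2=0,\qquad \phi(-\infty)=1,\quad\phi(+\infty)=0 .
\]
Classical phase-plane analysis (see \cite{KPP,Uchiyama}) shows that $\phi'<0$ and that, after a translation which we now fix,
\begin{equation}
  \label{eq:wave}
  -\phi'(x)\asymp e^{(\sqrt2-1)x}\ \text{ for }x\le0,\qquad
  \phi(x)=(x+k)e^{-x}+\Oh(e^{-(1+\omega)x})\ \text{ for }x\ge0,
\end{equation}
with constants $k\in\R$ and $\omega>0$.

For step data, \cite{KPP} shows that $u$ approaches $\phi$ in a frame at position $2t+o(t)$.
Bramson \cite{Bramson78,Bramson83} used branching Brownian motion to refine this to $2t-\frac32\log t+\alpha_0+o(1)$.
Hamel, Nolen, Roquejoffre, and Ryzhik \cite{HNRR} explained the logarithm through a Dirichlet problem for the heat equation, and Nolen, Roquejoffre, and Ryzhik \cite{NRR1} obtained the constant in the same way.
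In \cite{NRR2}, the latter authors proved the correction $-3\sqrt{\pi/t}$ predicted by Ebert and van Saarloos \cite{EvS}.
Berestycki, Brunet, and Derrida \cite{BBD1,BBD2} then predicted the next term in
\begin{equation}
  \label{eq:sigma}
  \sigma(t):=2t-\frac32\log t+\alpha_0-\frac{3\sqrt\pi}{\sqrt t}+\mu_*\frac{\log t}{t}+\frac{\alpha_1}{t},
  \qquad \mu_*:=\frac98(5-6\log2).
\end{equation}

Graham \cite{Graham} proved their prediction and found the first correction to the shape of the front.
This is a profile $\psi$, independent of $u_0$, that solves\footnote{The introduction of the first arXiv version of \cite{Graham} has $e^x\phi$ in place of $\phi$ here. Equation \eqref{eq:psi} is the one used in its proofs.}
\begin{equation}
  \label{eq:psi}
  \psi''+2\psi'+(1-2\phi)\psi=\tfrac32\phi' .
\end{equation}
For each $\gamma>0$ he constructs an approximate solution $\uG$ such that $\uG(t,x+\sigma(t))=\phi(x)+\psi(x)/t+\Oh(t^{\gamma-3/2})$ locally uniformly in $x$, and he shows:

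\begin{theorem}[Graham]
  \label{thm:Graham}
  There are $\alpha_0,\alpha_1\in\R$, depending on $u_0$, such that for every $\gamma>0$ and some $C_\gamma=C_\gamma(u_0)$,
  \[
    |u(t,x+\sigma(t))-\uG(t,x+\sigma(t))|\le\frac{C_\gamma(1+|x|)e^{-x}}{t^{3/2-\gamma}}
    \quad\text{on }[3,\infty)\times\R .
  \]
\end{theorem}

To our knowledge, the proof in \cite{Graham} is the only one in the literature.
It starts from Bramson's theorem and the estimates of \cite{NRR2}, improves them by spectral and energy estimates in self-similar variables, and finds $\mu_*$ by summing a series that arises from a Hermite expansion.
An, Henderson, and Ryzhik \cite{AHR} later found a simpler route to the rate $1/t$ for convergence in shape.
Their argument takes the front position up to $\Oh(1)$ as an input and does not identify \eqref{eq:sigma} or $\psi$.

We prove the following sharper statement, using only \eqref{eq:wave}, the maximum principle, and the Fourier transform.

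\begin{theorem}
  \label{thm:main}
  Let $U$ be the function defined in \eqref{eq:U} below, which does not depend on $u_0$.
  For each $u_0$, there are $\alpha_0,\alpha_1\in\R$, a space-time translate $\uapp$ of $U$, and $C>0$ such that on $[3,\infty)\times\R$,
  \begin{align}
    |u(t,x+\sigma(t))-\uapp(t,x+\sigma(t))|&\le C(1+|x|)e^{-x}\,\frac{\log^Ct}{t^{3/2}},\label{eq:main1}\\
    \Big|\uapp(t,x+\sigma(t))-\phi(x)-\frac{\psi(x)}{t}\Big|&\le C\,\frac{\log^Ct}{t^{3/2}} .\label{eq:main2}
  \end{align}
\end{theorem}

\begin{remark}
  This is Theorem~\ref{thm:Graham} with a smaller error and a different formula for the approximate solution.
  We check in Section~\ref{sec:compare} that $\uapp$ and $\uG$ agree within the stated error, so Theorem~\ref{thm:Graham} also follows verbatim.
\end{remark}

\begin{remark}
  The proof only requires $0\le u_0\le1$, $u_0\not\equiv0$, and $u_0(x)=\Oh(e^{-2x})$.
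\end{remark}

By Theorem~\ref{thm:main}, $u(t,\cdot+\sigma(t))=\phi+\psi/t+\Oh(t^{-3/2}\log^Ct)$ uniformly on right half-lines.
Since $\phi'<0$, a Taylor expansion locates the level sets.

\begin{corollary}
  Let $s\in(0,1)$ and $x_s:=\phi^{-1}(s)$. As $t\to\infty$,
  \[
    \max\{x:u(t,x)=s\}=\sigma(t)+x_s-\frac{\psi(x_s)}{\phi'(x_s)\,t}+\Oh(t^{-3/2}\log^Ct).
  \]
\end{corollary}

Several ingredients are borrowed.
The comparison with a Dirichlet heat equation comes from \cite{HNRR}.
The plan of building an approximate solution and removing the slow modes of the error, with barriers near the boundary, comes from \cite{NRR1,NRR2,Graham}, and our inner approximation is Graham's.
Our computation of $\mu_*$ is a relative of the formal Laplace-transform calculation in \cite{BBD2}.
Expansions in derivatives of the heat kernel are classical \cite{DZ}, as is the removal of a mode by a time shift \cite{WB}.
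The role of time shifts for pulled fronts is noted in \cite{EvS}, and their relation to $\alpha_1$ appears in \cite{Spezzano}.
Our contributions are the bootstrap in Proposition~\ref{prop:boot} and the closed-form outer solution \eqref{eq:H}.

Section~\ref{sec:outline} describes the argument and fixes notation.
We build the approximate solution in Section~\ref{sec:approx} and verify the matching, including the value of $\mu_*$, in Section~\ref{sec:mu}.
Section~\ref{sec:proof} proves Theorem~\ref{thm:main}, and Section~\ref{sec:compare} compares $\uapp$ with $\uG$.
The appendix constructs $\psi$.

\section{Proof outline}
\label{sec:outline}

We work in the frame moving at speed exactly $2$.
The function $v(t,x):=e^xu(t,x+2t)$ solves
\begin{equation}
  \label{eq:v}
  \NL[v]:=v_t-v_{xx}+e^{-x}v^2=0 .
\end{equation}
It is a subsolution of the heat equation with $v(0,x)=\Oh(e^{-|x|})$, and $u\le1$. Hence
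\begin{equation}
  \label{eq:apriori}
  0<v(t,x)\le\min\{e^x,\;Ct^{-1/2},\;Ce^{t-x}\}\quad\text{for }t>0 .
\end{equation}
We need no other a priori information.

Let $W$ be the difference between $v$ and an approximate solution, and suppose that $|W|\lesssim t^{-\beta}$.
We make two observations.
First, $|W|\lesssim e^x$, so $W$ almost vanishes at $x=-3\log t$.
Comparison with the Dirichlet heat equation then shows that $W$ is smaller by a factor $t^{-1/2}$ near the origin, up to logarithms.
Second, the nonlinearity acts only near the origin.
So the odd part $W(t,x)-W(t,-x)$ solves the heat equation on the whole line with a localized odd source of size $t^{-\beta-1/2}$.
Up to an error of that size, it is a combination of the dipole
\[
  h(t,x):=xt^{-3/2}e^{-x^2/4t}
\]
and its time derivatives, which satisfy $\|\partial_t^jh\|_\infty\asymp t^{-j-1}$.

These observations replace $\beta$ by $\beta+\frac12$, apart from the modes $\partial_t^jh$.
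Starting from $\beta=\frac12$, we meet only two modes before we reach the accuracy of Theorem~\ref{thm:main}.
We remove $h$ by a translation in space and $\partial_th$ by a translation in time.
These two translations give $\alpha_0$ and $\alpha_1$.

\paragraph{Notation.}
From now on $t\ge3$. We write $f=\Ot(g)$ if $|f|\le Cg\log^Ct$ for some $C$ independent of $t$ and $x$.
A function $F$ is \emph{localized of order $\beta$} if $(1+|x|)^NF=\Ot(t^{-\beta})$ for every $N$.
This property is unaffected by spatial shifts of size $\Oh(\log t)$.
We set $h_+:=h\one_{x>0}$.

\section{Matched asymptotics for the approximate solution}
\label{sec:approx}

We place the front at
\[
  m(t):=-\frac32\log t-\frac{3\sqrt\pi}{\sqrt t}+\mu_*\frac{\log t}{t}+\frac{\nu}{t},
\]
where the universal constant $\nu$ is chosen in Lemma~\ref{lem:match}. We write
\[
  y:=x-m(t),\qquad z:=y+k .
\]
Note that $e^m\asymp t^{-3/2}$ and $\dot m+\frac3{2t}=\Oh(t^{-3/2})$.
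Fix a smooth function $\chi=\chi(y)$ that equals $0$ for $y\le0$ and $1$ for $y\ge1$.

\subsection{The inner approximation}

Let $\Phi(y):=e^y\phi(y)$ and $\Psi(y):=e^y\psi(y)$. The equations for $\phi$ and $\psi$ become
\begin{equation}
  \label{eq:PhiPsi}
  \Phi''=e^{-y}\Phi^2,\qquad -\Psi''+2e^{-y}\Phi\Psi=\tfrac32(\Phi-\Phi') .
\end{equation}
The following lemma, proved in the appendix, specifies $\psi$.

\begin{lemma}
  \label{lem:ODE}
  There are a unique $\kappa\in\R$ and a unique solution $\psi$ of \eqref{eq:psi} such that $\psi$ and $\psi'$ are bounded and the following holds.
  With $P(z):=-\frac14z^3+\frac34z^2+\kappa z$, the functions $\Phi-\chi z$ and $\Psi-\chi P(z)$ and their first derivatives are $\Oh(e^{-|y|/2})$.
\end{lemma}

The inner approximation and its polynomial tail are
\[
  V^-:=e^m\big[\Phi(y)+t^{-1}\Psi(y)\big],\qquad V^0:=e^m\big[z+t^{-1}P(z)\big].
\]

\subsection{The outer approximation}

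Ahead of the front we use an exact solution of the heat equation.
Let $\digamma:=\Gamma'/\Gamma$ and $\ell=\ell(\lambda):=\log\lambda-\frac12\digamma(\frac32)$, with the principal logarithm.
For real constants $b_0,b_1$, define
\begin{equation}
  \label{eq:H}
  \begin{split}
    H(t,x)&:=\frac1{2\pi i}\int_{-i\infty}^{i\infty}g(\lambda)\,e^{\lambda^2t-\lambda x}\,d\lambda,\\
    g(\lambda)&:=4\sqrt\pi\,\lambda\,e^{\lambda(3\ell-k)}\Big[1+\tfrac43\mu_*\lambda^2\ell+\lambda^3(b_0+b_1\ell)\Big].
  \end{split}
\end{equation}
The factor $\lambda^{3\lambda}$ in $g$ is designed to cancel the logarithm in $e^{-\lambda m}$ at the diffusive scale $|\lambda|\sim t^{-1/2}$.

The function $H$ is real and solves $H_t=H_{xx}$. Replacing $g$ by $4\sqrt\pi\lambda$ would give $h$.
On the imaginary axis we have $\operatorname{Re}(\lambda\ell)\le0$, and hence
$|g(\lambda)-4\sqrt\pi\lambda|\le C|\lambda|^2(1+|\lambda|^2)(1+|\ell|)$. Therefore
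\begin{equation}
  \label{eq:Hh}
  \partial_x^j(H-h)=\Ot(t^{-(j+3)/2})\quad\text{and}\quad \partial_x^jH=\Oh(t^{-(j+2)/2})\qquad\text{for each }j\ge0 .
\end{equation}
Moving the contour to $\operatorname{Re}\lambda=1$ shows that $H=\Oh(e^{-x})$ on bounded time intervals.
In Section~\ref{sec:mu} we prove that $H$ matches the tail of $V^-$:

\begin{lemma}
  \label{lem:match}
  There are universal constants $\nu,b_0,b_1$ such that $D:=H-V^0$ satisfies
  \[
    |D|+|D_x|=\Ot\big(t^{-3}(1+z^4)\big).
  \]
\end{lemma}

\subsection{The composite approximation}

With these constants, we define
\begin{equation}
  \label{eq:V}
  V:=V^-+\chi D=\chi H+e^m\big[(\Phi-\chi z)+t^{-1}(\Psi-\chi P)\big].
\end{equation}
For $t<3$ we set $V(t,\cdot):=V(3,\cdot)$. The function in Theorem~\ref{thm:main} is
\begin{equation}
  \label{eq:U}
  U(t,x):=e^{2t-x}\,V(t,x-2t).
\end{equation}

\begin{proposition}
  \label{prop:V}
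  The function $V$ has the following properties.
  \begin{enumerate}
    \item[\textup{(a)}] $e^{-x}V=\phi(y)+t^{-1}\psi(y)+\Ot(t^{-3/2})$.
    \item[\textup{(b)}] $V=h_++\Ot(t^{-3/2})$ and $V_t=\partial_th_++\Ot(t^{-5/2})$.
    \item[\textup{(c)}] $V=\Oh(e^{-|x|/2})$ on bounded time intervals.
    \item[\textup{(d)}] $\NL[V]$ is localized of order $3$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Part (a) follows from the first form of \eqref{eq:V} and Lemma~\ref{lem:match}, since $e^{-x}=e^{-m}e^{-y}$.

  In the second form of \eqref{eq:V}, the last term is $\Oh(t^{-3/2}e^{-|y|/2})$ and its time derivative is $\Oh(t^{-5/2})$.
  Part (c) follows from this and the decay of $H$.
  Next, $\chi(y)-\one_{x>0}$ and $\chi'(y)$ are supported where $x=\Oh(\log t)$, and there $h=\Ot(t^{-3/2})$ and $h_t=\Ot(t^{-5/2})$.
  So (b) follows from \eqref{eq:Hh} with $j=0,2$.

  For (d), write $\Box:=\partial_t-\partial_x^2$. Since $\Box H=0$,
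  \begin{equation}
    \label{eq:residual}
    \NL[V]=\big(\NL[V^-]-\chi\Box V^0\big)-(\dot m\chi'+\chi'')D-2\chi'D_x+e^{-x}\chi D\,(2V^-+\chi D).
  \end{equation}
  Using \eqref{eq:PhiPsi} and $-P''=\frac32(z-1)$, we compute
  \begin{align*}
    \NL[V^-]&=e^m\Big[\Big(\dot m+\frac3{2t}\Big)(\Phi-\Phi')+\frac{\dot m}{t}(\Psi-\Psi')-\frac{\Psi}{t^2}+\frac{e^{-y}\Psi^2}{t^2}\Big],\\
    \Box V^0&=e^m\Big[\Big(\dot m+\frac3{2t}\Big)(z-1)+\frac{\dot m}{t}(P-P')-\frac{P}{t^2}\Big].
  \end{align*}
  By Lemma~\ref{lem:ODE}, the first term in \eqref{eq:residual} is thus $\Oh(t^{-3}e^{-|y|/2})$.
  The other terms vanish for $y\le0$. For $y\ge0$ they are $\Ot(t^{-3}(1+y)^8e^{-y})$ by Lemma~\ref{lem:match}.
\end{proof}

\section{Computation of the coefficients}
\label{sec:mu}

The matching reduces to one Gaussian integral. Define
\[
  \av{f}:=-\frac2{\sqrt\pi}\int_\R f(i\xi)\,e^{-\xi^2}d\xi,
  \qquad\text{so that}\qquad
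  \av{\zeta^s}=-\frac2{\sqrt\pi}\cos\Big(\frac{\pi s}2\Big)\Gamma\Big(\frac{s+1}2\Big).
\]
In this section $\ell=\ell(\zeta)$. Each factor of $\ell$ acts on $\av{\zeta^s}$ as $\partial_s-\frac12\digamma(\frac32)$.
Since $\digamma(2)-\digamma(\frac32)=2\log2-1$ and $\digamma(\frac52)-\digamma(\frac32)=\frac23$, we find
\begin{equation}
  \label{eq:table}
  \begin{gathered}
    \av{\zeta}=\av{\zeta^3}=0,\qquad \av{\zeta^2}=1,\qquad \av{\zeta^4}=-\tfrac32,\\
    \av{\zeta^2\ell}=0,\qquad \av{\zeta^3\ell}=-\sqrt\pi,\qquad \av{\zeta^4\ell}=-\tfrac12,\qquad
    \av{\zeta^3\ell^2}=\sqrt\pi\,(1-2\log2).
  \end{gathered}
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:match}]
  Put $\delta:=t^{-1/2}$, $\tau:=\log t$, and $r:=m+\frac32\tau=-3\sqrt\pi\,\delta+(\mu_*\tau+\nu)\delta^2$.
  Because $V^0$ is cubic in $x$, \eqref{eq:Hh} gives $\partial_x^4D=\Oh(t^{-3})$.
  By Taylor's theorem, it suffices to show that $\partial_x^jD=\Ot(\delta^6)$ at $z=0$ for $j=0,1,2,3$.

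  Substitute $\lambda=\delta\zeta$ in \eqref{eq:H}. Since $\ell(\lambda)=\ell(\zeta)-\frac\tau2$, we obtain
  $\partial_x^jH|_{z=0}=\delta^{j+2}\av{(-\zeta)^{j+1}E}$, where
  \begin{equation}
    \label{eq:E}
    E:=e^{\delta\zeta(3\ell-r)}\Big[1+\tfrac43\mu_*\delta^2\zeta^2\big(\ell-\tfrac\tau2\big)+\delta^3\zeta^3\big(b_0+b_1(\ell-\tfrac\tau2)\big)\Big].
  \end{equation}
  Comparing with the derivatives of $V^0$ at $z=0$, we see that the four conditions are
  \begin{equation}
    \label{eq:four}
    \begin{aligned}
      \av{\zeta E}&=\Ot(\delta^4), &\qquad \av{\zeta^2E}&=e^r(1+\kappa\delta^2)+\Ot(\delta^3),\\
      \av{\zeta^3E}&=-\tfrac32\delta+\Ot(\delta^2), &\av{\zeta^4E}&=-\tfrac32+\Ot(\delta).
    \end{aligned}
  \end{equation}

  The exponent in \eqref{eq:E} has nonpositive real part for imaginary $\zeta$.
  Hence $E=1+\delta E_1+\delta^2E_2+\delta^3E_3$ up to an error bounded by $\delta^4$ times a polynomial in $\tau$, $|\zeta|$, and $|\zeta\ell|$. Here
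  \[
    E_1=3\zeta\ell,\qquad E_2=\tfrac92\zeta^2\ell^2+3\sqrt\pi\,\zeta+\tfrac43\mu_*\zeta^2\big(\ell-\tfrac\tau2\big),
  \]
  and $E_3$ is the sum of $\zeta^3\big(b_0+b_1(\ell-\frac\tau2)\big)$ and a term that is affine in $\tau$ and independent of $b_0,b_1$.

  The last two conditions in \eqref{eq:four} are now immediate from \eqref{eq:table}.
  For the second, \eqref{eq:table} gives
  \begin{align*}
    \av{\zeta^2E}&=1-3\sqrt\pi\,\delta+\big(\mu_*\tau+\tfrac92\av{\zeta^4\ell^2}-\tfrac23\mu_*\big)\delta^2+\Ot(\delta^3),\\
    e^r(1+\kappa\delta^2)&=1-3\sqrt\pi\,\delta+\big(\mu_*\tau+\nu+\tfrac92\pi+\kappa\big)\delta^2+\Ot(\delta^3),
  \end{align*}
  and we choose $\nu$ to make these agree.
  For the first, we have $\av{\zeta}=\av{\zeta E_1}=0$ and
  \[
    \av{\zeta E_2}=\sqrt\pi\,\Big[\tfrac92(1-2\log2)+3-\tfrac43\mu_*\Big],
  \]
  which vanishes exactly because $\mu_*=\frac98(5-6\log2)$.
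  Finally, $\av{\zeta E_3}$ is the sum of $\frac34b_1\tau-\frac12b_1-\frac32b_0$ and a fixed affine function of $\tau$.
  We choose $b_1$ and then $b_0$ to make it vanish.
\end{proof}

\section{Proof of main theorem}
\label{sec:proof}

Let $t_*\ge3$. Call a smooth bounded function $Z$ on $[t_*,\infty)\times\R$ \emph{admissible} if
\begin{itemize}
  \item $-C/t\le e^{-x}Z\le C$ for some $C$,
  \item $Z=\Oh(e^{-|x|/2})$ on bounded time intervals, and
  \item $\NL[Z]$ is localized of order $3$.
\end{itemize}
The functions $0$ and $v$ are admissible, the latter by \eqref{eq:apriori}.
By Proposition~\ref{prop:V}, so is $V(\cdot+t_0,\cdot)$ for any $t_0\in\R$, with $t_*=3+|t_0|$.
The following proposition contains the two observations of Section~\ref{sec:outline}.

\begin{proposition}
  \label{prop:boot}
  Let $Z$ be admissible, and suppose $W:=v-Z$ is $\Ot(t^{-\beta})$ for some $\beta\in[\frac12,\frac52]$. Then
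  \begin{equation}
    \label{eq:near}
    W=\Ot\big(t^{-\beta-1/2}(1+|x|)\big),
  \end{equation}
  and there are constants $c_j\in\R$ such that
  \begin{equation}
    \label{eq:far}
    W=\sum_{0\le j<\beta-1/2}c_j\,\partial_t^jh_++\Ot(t^{-\beta-1/2}).
  \end{equation}
\end{proposition}

Before proving it, we deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  \emph{Step 1: the translation in space.}
  Take $Z=0$. By \eqref{eq:apriori}, Proposition~\ref{prop:boot} applies with $\beta=\frac12$ and gives $v=\Ot(t^{-1})$.
  Applying it again with $\beta=1$, we find $c\in\R$ such that
  \begin{equation}
    \label{eq:step1}
    v=\Ot\big(t^{-3/2}(1+|x|)\big)\quad\text{and}\quad v=c\,h_++\Ot(t^{-3/2}).
  \end{equation}

  We claim that $c>0$.
  By the first bound, $v_t-v_{xx}\ge-Ct^{-5/4}v$ for $x>0$.
  As $t^{-5/4}$ is integrable at infinity, $v$ dominates a positive multiple of the Dirichlet heat flow of $v(3,\cdot)$ on the half-line.
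  That is, for some $c'>0$,
  \[
    t\,v(t+3,\sqrt t)\ge c'\int_0^\infty\sqrt t\,\Big[e^{-(\sqrt t-x)^2/4t}-e^{-(\sqrt t+x)^2/4t}\Big]v(3,x)\,dx .
  \]
  As $t\to\infty$, the left side tends to $ce^{-1/4}$, while the nonnegative integrand tends to $e^{-1/4}x\,v(3,x)>0$.
  Fatou's lemma proves the claim.

  Let $\alpha_0:=\log c$. Replacing $u_0$ by $u_0(\cdot+\alpha_0)$ replaces $v$ by $c^{-1}v(t,x+\alpha_0)$.
  Since $\partial_xh=\Oh(t^{-3/2})$, this preserves \eqref{eq:step1} and turns $c$ into $1$.
  So we may assume that $c=1$ and $\alpha_0=0$.
  Then $v-V=\Ot(t^{-3/2})$ by Proposition~\ref{prop:V}(b).

  \emph{Step 2: the translation in time.}
  Take $Z=V$, and apply \eqref{eq:far} with $\beta=\frac32$ and then with $\beta=2$.
  Both times the coefficient of $h_+$ must vanish, because $v-V=o(t^{-1})$.
  We obtain first $v-V=\Ot(t^{-2})$ and then
  \[
    v-V=t_0\,\partial_th_++\Ot(t^{-5/2})\quad\text{for some }t_0\in\R .
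  \]
  On the other hand, Proposition~\ref{prop:V}(b) and $\partial_t^2h=\Oh(t^{-3})$ imply
  \[
    V(t+t_0,x)-V(t,x)=t_0\,\partial_th_++\Ot(t^{-5/2}).
  \]
  Hence $W(t,x):=v(t,x)-V(t+t_0,x)$ is $\Ot(t^{-5/2})$.
  A last application of \eqref{eq:near}, with $\beta=\frac52$, yields
  \begin{equation}
    \label{eq:final}
    W=\Ot\big(t^{-3}(1+|x|)\big).
  \end{equation}

  \emph{Step 3: return to $u$.}
  Set $\uapp(t,x):=U(t+t_0,x+2t_0)$ and $\alpha_1:=\nu-\frac32t_0$.
  Then $\hat m(t):=\sigma(t)-2t$ satisfies
  \begin{equation}
    \label{eq:mhat}
    \hat m(t)=m(t+t_0)+\Oh(t^{-3/2}),\qquad \uapp(t,x+\sigma)=e^{-x-\hat m}\,V(t+t_0,x+\hat m).
  \end{equation}
  The left side of \eqref{eq:main1} is $e^{-x-\hat m}|W(t,x+\hat m)|$.
  Since $e^{-\hat m}\asymp t^{3/2}$ and $\hat m=\Oh(\log t)$, \eqref{eq:main1} follows from \eqref{eq:final}.
  The bound \eqref{eq:main2} follows from \eqref{eq:mhat} and Proposition~\ref{prop:V}(a), as $\phi$ and $\psi$ are bounded and Lipschitz.
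  For $3\le t\le3+|t_0|$, both bounds hold because $v$, $V$, and $e^{-x}V$ are bounded.
\end{proof}

It remains to prove Proposition~\ref{prop:boot}. We use a lemma about the heat equation on the line.

\begin{lemma}
  \label{lem:heat}
  Let $F$ be continuous, odd in $x$, and localized of order $\beta>0$.
  Let $w$ be the bounded solution of $w_t-w_{xx}=F$ with $w(t_*,\cdot)=0$.
  Then there are constants $c_j\in\R$ such that
  \[
    w=\sum_{0\le j<\beta-1}c_j\,\partial_t^jh+\Ot(t^{-\beta}).
  \]
\end{lemma}

\begin{proof}
  We may assume $t\ge2t_*$. Take the Fourier transform in $x$:
  \[
    \hat w(t,\xi)=\int_{t_*}^te^{-\xi^2(t-s)}\hat F(s,\xi)\,ds .
  \]
  It suffices to bound all errors in $L^1(d\xi)$.
  The function $\hat F(s,\cdot)$ is odd, and it and each of its $\xi$-derivatives are $\Ot(s^{-\beta})$ uniformly in $\xi$.
  In particular $\hat F=\Ot(s^{-\beta}\min\{|\xi|,1\})$, so the times $s\ge t/2$ contribute
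  \[
    \Ot(t^{-\beta})\int_\R\min\{|\xi|,1\}\min\{t,\xi^{-2}\}\,d\xi=\Ot(t^{-\beta}).
  \]

  For $s\le t/2$, let $J$ be the integer with $J<\beta\le J+1$.
  Multiplying the Taylor expansions of $e^{\xi^2s}$ and $\hat F(s,\xi)$ at $\xi=0$, we have for all $\xi$
  \[
    e^{\xi^2s}\hat F(s,\xi)=\sum_{0\le j<J}f_j(s)\,\xi^{2j+1}+\Ot\big(s^{J-\beta}|\xi|^{2J+1}e^{\xi^2s}\big),
    \qquad f_j(s)=\Ot(s^{j-\beta}).
  \]
  We multiply by $e^{-\xi^2t}$, integrate over $s\in[t_*,t/2]$, and use $\|\xi^{2j+1}e^{-\xi^2t/2}\|_{L^1}=C_jt^{-j-1}$.
  Since $J-\beta\ge-1$, the remainder contributes $\Ot(t^{J+1-\beta})\,t^{-J-1}=\Ot(t^{-\beta})$.
  For $j<J$ we have $j-\beta<-1$, so $\int_{t/2}^\infty f_j=\Ot(t^{j+1-\beta})$.
  We may therefore extend the integral of $f_j$ to $s=\infty$ at a cost of $\Ot(t^{-\beta})$.
  What remains is a linear combination of the functions $\xi^{2j+1}e^{-\xi^2t}$ with $j<J$, and these are multiples of the Fourier transforms of $\partial_t^jh$.
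\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:boot}]
  Let $R:=\NL[Z]$ and $q:=e^{-x}(v+Z)$. Then
  \[
    W_t-W_{xx}+qW=-R ,
  \]
  and admissibility provides a constant $C_0$ such that
  \begin{equation}
    \label{eq:q}
    q\ge-C_0/t,\qquad |q|\le C_0\min\{1,e^{-x}\},\qquad |W|\le C_0\min\{1,e^x\}.
  \end{equation}

  \emph{The barrier.}
  Fix $T\ge2t_*$, put $X:=x+3\log T$, and let $Q:=\{T/2<t\le T,\ X>0\}$. Define
  \[
    M:=\|W(T/2,\cdot)\|_\infty=\Ot(T^{-\beta}),\qquad A:=\sup_Q\,(1+X)^3|R|=\Ot(T^{-3}),
  \]
  and
  \[
    B(t,x):=\Big(\frac{2t}{T}\Big)^{C_0}\Big[C_0T^{-3}+M\erf\Big(\frac{X}{\sqrt{4t-2T}}\Big)+\frac{AX}{1+X}\Big].
  \]
  The error function term solves the heat equation, so in $Q$,
  \[
    B_t-B_{xx}+qB\ge\Big(\frac{C_0}{t}+q\Big)B+\frac{2A}{(1+X)^3}\ge|R| .
  \]
  By \eqref{eq:q}, $|W|\le C_0T^{-3}$ when $X\le0$. Thus $B\ge|W|$ on the parabolic boundary of $Q$.
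  All the functions involved are bounded, so the maximum principle gives $|W|\le B$ in $Q$.
  Consequently
  \[
    |W(T,x)|\le C\big(T^{-3}+A+MT^{-1/2}|X|\big)\quad\text{for all }x\in\R .
  \]
  Since $\beta+\frac12\le3$, this proves \eqref{eq:near}.

  \emph{The reflection.}
  The functions $qW$ and $\one_{x\le0}W$ obey the bound \eqref{eq:near}, and they are $\Oh(e^{-|x|})$ by \eqref{eq:q}.
  We use the former bound for $|x|\le6\log t$, and $e^{-|x|}\le t^{-3}e^{-|x|/2}$ elsewhere.
  It follows that both functions are localized of order $\beta+\frac12$.
  The same is then true of $W_t-W_{xx}=-qW-R$.

  Let $\vartheta(t)$ be smooth, with $\vartheta(t_*)=0$ and $\vartheta=1$ for $t\ge t_*+1$. Define
  \[
    w(t,x):=\vartheta(t)\big[W(t,x)-W(t,-x)\big].
  \]
  Then $w_t-w_{xx}$ is odd and localized of order $\beta+\frac12$; for the term containing $\vartheta'$, we use that $W=\Oh(e^{-|x|/2})$ on bounded time intervals.
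  Moreover, the bound on $\one_{x\le0}W$ shows that $W=\one_{x>0}\,w+\Ot(t^{-\beta-1/2})$.
  Lemma~\ref{lem:heat}, with $\beta+\frac12$ in place of $\beta$, now gives \eqref{eq:far}.
\end{proof}

\section{Comparison with Graham's approximate solution}
\label{sec:compare}

The proof of Theorem~\ref{thm:main} is complete, apart from Lemma~\ref{lem:ODE}.
Here we check that $\uapp$ can be exchanged for $\uG$.
We keep the notation of Step~3 above, measure $x$ from $\sigma(t)$, and write $z=x+k$ and $\eta=z/\sqrt t$.

We first recall the definition in \cite{Graham}. We may assume $\gamma<1$. Let $\varepsilon:=\gamma/6$.
Up to gluing corrections of size $\Oh(t^{4\varepsilon-3/2})$, the function $e^x\uG(t,x+\sigma)$ equals $\Phi(x)+t^{-1}\Psi(x)$ for $z<t^\varepsilon$, and for $z\ge t^\varepsilon$ it equals
\begin{equation}
  \label{eq:Vplus}
  V^+=t^{1/2}V_0^+(\eta)+V_1^+(\eta)+t^{-1/2}\big[V_2^+(\eta)\log t+V_3^+(\eta)\big].
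\end{equation}
The profiles $V_i^+$ solve the second-order ODEs obtained by inserting \eqref{eq:Vplus} in
\begin{equation}
  \label{eq:K}
  K_t-K_{zz}+(\dot\sigma-2)(K-K_z)=0
\end{equation}
and collecting the four leading orders.
They vanish at $\eta=0$, where their slopes are $1,0,0,\kappa$, respectively.
Given $\alpha_1$, these Cauchy data determine them.

\begin{proposition}
  \label{prop:compare}
  We have $e^x(\uapp-\uG)(t,x+\sigma(t))=\Oh\big(t^{4\varepsilon-3/2}(1+|x|)\big)$.
\end{proposition}

\begin{proof}
  It suffices to consider large $t$.
  For $z<t^\varepsilon$, the first form of \eqref{eq:V}, Lemmas~\ref{lem:ODE} and~\ref{lem:match}, and \eqref{eq:mhat} give
  \[
    e^x\uapp(t,x+\sigma)=\Phi(x)+t^{-1}\Psi(x)+\Ot\big(t^{3\varepsilon-3/2}(1+|x|)\big).
  \]
  For $z\ge t^\varepsilon$, the second form of \eqref{eq:V} shows that $e^x\uapp(t,x+\sigma)$ is within $\Oh(e^{-t^\varepsilon/2})$ of
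  \[
    K(t,z):=e^{-\hat m}H(t+t_0,z+\hat m-k).
  \]
  This function solves \eqref{eq:K} exactly. By Lemma~\ref{lem:match}, \eqref{eq:Hh}, and \eqref{eq:mhat},
  \begin{equation}
    \label{eq:Kdata}
    K(t,0)=\Ot(t^{-3/2}),\qquad K_z(t,0)=1+\kappa/t+\Ot(t^{-3/2}).
  \end{equation}

  The substitution of Section~\ref{sec:mu} gives
  $K=-\delta^{-1}\big\langle\zeta\,e^{-r+t_0\delta^2\zeta^2}E\,e^{-\zeta\eta}\big\rangle$,
  with $\alpha_1$ in place of $\nu$ in $r$ and $E$.
  Expanding the integrand to second order in $\delta$, we can write $K=K^++\mathcal R$, where $K^+$ has the form \eqref{eq:Vplus}.
  The remainder $\mathcal R$ and its derivatives in $(\tau,\eta)$ are $\Ot(t^{-1})$, uniformly in $\eta$.
  Hence the profiles of $K^+$ solve the same ODEs as the $V_i^+$, and by \eqref{eq:Kdata} they have the same Cauchy data.
  So $K^+=V^+$.
  Now $\mathcal R(t,0)=K(t,0)$ and $\mathcal R_z=\delta\mathcal R_\eta$ are both $\Ot(t^{-3/2})$, whence $K-V^+=\Ot(t^{-3/2}(1+|z|))$.
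\end{proof}

Since $4\varepsilon<\gamma$, Theorem~\ref{thm:Graham} follows from \eqref{eq:main1} and Proposition~\ref{prop:compare}.

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:ODE}]
  As $y\to+\infty$, \eqref{eq:wave} and $\Phi''=e^{-y}\Phi^2$ show that $\Phi-z$ and $\Phi'-1$ are $\Oh(y^2e^{-y})$.
  For $y\le0$, $\Phi$ and $\Phi'$ are $\Oh(e^y)$. This proves the claim about $\Phi$.

  Let $\rho:=\Phi-\Phi'=-e^y\phi'>0$.
  It solves $\rho''=2\phi\rho$, with $\rho\asymp e^{\sqrt2y}$ for $y\le0$ and $\rho=z-1+\Oh(y^2e^{-y})$ as $y\to+\infty$.
  By variation of constants, for any $n_0\in\R$ a solution of the second equation in \eqref{eq:PhiPsi} is
  \[
    \Psi=-\rho n,\qquad n(y):=n_0+\frac32\int_0^y\frac1{\rho(s)^2}\int_{-\infty}^s\rho(s')^2\,ds'\,ds .
  \]
  For $y\le0$, $n'$ is bounded, and $\phi'$ and $\phi''=-2\phi'-\phi(1-\phi)$ are $\Oh(e^{(\sqrt2-1)y})$.
  So $\psi=\phi'n$ and $\psi'$ are bounded there, and $\Psi,\Psi'=\Oh(e^y)$.

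  As $y\to+\infty$, we have $n=\Oh(y^2)$ and $\Psi=\Oh(y^3)$. The equation then gives
  $\Psi''=-\frac32(z-1)+\Oh(y^4e^{-y})$.
  Integrating twice, we find $\kappa,\kappa_0\in\R$ such that
  \[
    \Psi=-\tfrac14z^3+\tfrac34z^2+\kappa z+\kappa_0+\Oh(e^{-y/2}),
  \]
  and this expansion may be differentiated.
  Raising $n_0$ by $a$ adds $-a\rho$ to $\Psi$, and so raises $\kappa_0$ by $a$.
  Exactly one value of $n_0$ therefore gives $\kappa_0=0$.
  Uniqueness follows, because the other homogeneous solution $\rho\int_0^y\rho^{-2}$ is unbounded as $y\to-\infty$.
\end{proof}

\end{document}
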